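# The exact Ledermann–Neumann function and the largest groups with few automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ledermann and Neumann proved in 1956 that for each prime $p$ and each $h\ge1$ there is a least integer $g_p(h)$ such that $p^h$ divides $|\operatorname{Aut}G|$ whenever $p^{g_p(h)}$ divides $|G|$. We determine $g_p(h)$ for all $p$ and $h$. We also show that the largest finite group with at most $N$ automorphisms has order $N^{\frac12\log_3N+O(1)}$. Our upper bound is sharp up to a constant factor for infinitely many $N$.

## 1. Introduction

All groups are finite. We write $v_p(G)$ for the exponent of $p$ in $|G|$.

### Previous results

Ledermann and Neumann [15] bounded $|G|$ in terms of $|\operatorname{Aut}G|$. Confirming a conjecture of Scott [18], they also proved that $g_p(h)$ exists. See [17] for the history.

Green [11] obtained a quadratic upper bound for $g_p(h)$, which Howarth [12] and Hyde [13] refined. These bounds have the form $\frac12h^2+O(h)$ for every prime. Multiplied over all primes, they give $|G|\le N^{\frac12\log_2N+O(1)}$, where $N=|\operatorname{Aut}G|$.

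González-Sánchez and Jaikin-Zapirain [10, §4] pointed out that Green's bound had never been substantially improved. They constructed $p$-groups with $|\operatorname{Aut}G|=O(|G|^{40/41})$, strengthening examples of Bray and Wilson [5]. They asked whether $|\operatorname{Aut}G|\ge\varphi(|G|)^\alpha$ for some absolute $\alpha>0$, where $\varphi$ is Euler's function. Gan, Omirov and Ruan [9] answered this negatively in 2026, using $p$-groups with $p\ge7$. Their theorem shows that $g_p(h)/h$ is unbounded for these primes, but does not determine its growth.

### New results

**Theorem A.** *For every $h\ge1$,*
$$
g_p(h)=\max\Big\{h+1,\ \binom h2+1\Big\}\quad(p\text{ odd}),\qquad g_2(h)=\max\big\{h+1,\ \lceil h/2\rceil^2\big\}.
$$
*The values are the same if only soluble groups are considered.*

Thus Green's leading constant $\frac12$ is optimal for odd primes, while for $p=2$ the correct constant is $\frac14$. As a result, the global problem is governed by the prime $3$. Put
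$$\Psi(N)=3^{x(x+1)/2},\qquad x=\log_3(N/2).$$

**Theorem B.**

1. *There is an absolute constant $C$ such that $|G|\le C\,\Psi(|\operatorname{Aut}G|)$ for every group $G$.*
2. *For every odd prime $p$ and every $k\ge20$ divisible by $4$, there is a group of order $2p^{k(k+1)/2-6}$ with exactly $(p-1)p^k$ automorphisms. For $p=3$ it satisfies $|G|=\frac2{729}\Psi(|\operatorname{Aut}G|)$.*

*Consequently, the largest order of a group with at most $N$ automorphisms is $N^{\frac12\log_3N+O(1)}$.*

For groups of order $p^n$ with $n\ge252$, Burmester and Exarchakos proved that $v_p(\operatorname{Aut}G)\ge\lfloor\sqrt{7n}\rfloor$ (see [9, §1]). Our method also improves this, although here we do not claim sharpness.

**Theorem C.** *If $|G|=p^n$ and $m=v_p(\operatorname{Aut}G)$, then $n\le m+(m+4)^2/16$. In particular, $m>4\sqrt n-12$.*

### Method

We take two ideas from Bors's work on groups with small automorphism orbits [4].

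The first is to force automorphisms by counting lifts of generators that satisfy the same relations. We use its central form, which goes back to Adney and Yen [1], and control the overlap with the inner automorphisms through the second centre.

The second is to make a group of class two rigid by two alternating forms supported on the alternate edges of a path. Bors adapted this device from Robinson and Wiegold [16]. We use it dually: the forms become relations, so that the centre is almost as large as possible.

The upper bound for $p=2$ needs a further argument, given in Section 4. Only that section uses the classification of finite simple groups.

*Remark.* I recall that [13] attributes to Adney an example with $v_p(G)=4$ and $v_p(\operatorname{Aut}G)=2$. I have not been able to examine that example. Theorem A excludes such a group, and the proof of this case is elementary.

## 2. Quoted results and notation

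We write $M(Q)$ for the Schur multiplier of $Q$.

**(F1)** If $Y$ is central in $H$, then $Y\cap H'$ is a quotient of $M(H/Y)$. The Sylow $p$-subgroup of $M(Q)$ embeds in the multiplier of a Sylow $p$-subgroup of $Q$. If $|P|=p^n$, then $|M(P)|\le p^{\binom n2}$ (Green) and $(\exp M(P))^2$ divides $p^n$ (Schur). See [14]. Hence, if $Y$ is a central $p$-subgroup of $H$ and $n=v_p(H/Y)$, then
$$
|Y\cap H'|\le p^{\binom n2},\qquad \exp(Y\cap H')\le p^{\lfloor n/2\rfloor}.\tag{1}
$$

**(F2)** (Faudree [8].) If $P$ is a nonabelian $p$-group of class two, then $|P|$ divides $|\operatorname{Aut}P|$.

**(F3)** (Bidwell, Curran and McCaughan [3].) If $H$ and $K$ have no common nontrivial direct factor, then
$$|\operatorname{Aut}(H\times K)|=|\operatorname{Aut}H|\,|\operatorname{Aut}K|\,|\operatorname{Hom}(H,Z(K))|\,|\operatorname{Hom}(K,Z(H))|.$$

**(F4)** (Bryant and Kovács [6].) Let $q$ be prime, $d\ge2$ and $L\le \mathrm{GL}_d(q)$. There is a $q$-group $X$ with $X/\Phi(X)\cong\mathbb F_q^d$ such that $\operatorname{Aut}X$ induces exactly $L$ on $X/\Phi(X)$.

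**(F5)** (Aschbacher and Guralnick [2].) If $V$ is a faithful irreducible $\mathbb F_pH$-module, then $\dim H^1(H,V)<\dim V$.

**(F6)** If $S$ is nonabelian simple, then either the Sylow $2$-subgroup of $M(S)$ is cyclic, or it has order at most $16$ and $2^6$ divides $|S|$. This follows from the list of multipliers in [7].

Define
$$
F(m)=(\lfloor m/2\rfloor+1)^2-1,\qquad
f_p(m)=\begin{cases}\max\{m+1,\ m(m+1)/2\}&p\text{ odd},\\ \max\{m+1,\ F(m)\}&p=2.\end{cases}
$$
These functions are nondecreasing. Taking $m=h-1$, Theorem A is equivalent to the identity
$$
\max\{v_p(G): v_p(\operatorname{Aut}G)\le m\}=f_p(m)\qquad(m\ge0),\tag{2}
$$
with the maximum attained by a soluble group.

Put $e_p(m)=f_p(m)-m$. For odd $p$ we have $e_p(m)=\max\{1,\binom m2\}$. For $p=2$ we have $e_2(m)=1$ when $m\le3$, and
$$e_2(2k)=k^2,\qquad e_2(2k+1)=k^2-1\qquad(k\ge2).$$

## 3. Groups with a quotient of order $p$

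Fix $p$ and write $v=v_p$. For a group $G$ we use the following notation:

- $m=v(\operatorname{Aut}G)$ and $\delta=v(G)-m$;
- $Z$ is the Sylow $p$-subgroup of $Z(G)$, and $r$ is its rank;
- $A$ is the largest abelian $p$-quotient of $G$, and $d$ is its rank;
- $W/Z$ is the Sylow $p$-subgroup of $Z(G/Z)$;
- $c=v(\operatorname{Hom}(A,Z))$, $z=v(W/Z)$ and $s=v(G/W)$.

The upper bound in (2) says that $\delta\le e_p(m)$. Clearly $c\ge dr$, and counting inner automorphisms gives
$$\delta\le v(Z).\tag{3}$$

For $w\in W$, the map $f_w(g)=[g,w]$ is a homomorphism $G\to Z$, so it factors through $A$. The map $w\mapsto f_w$ embeds $W/Z$ in $\operatorname{Hom}(A,Z)$. In particular $z\le c$, and all $p'$-elements of $G$ centralize $W$.

Call $G$ *reduced* if no nontrivial abelian $p$-group is a direct factor of $G$.

**Lemma 3.1.** *Suppose that $G$ is reduced and $A\ne1$. Then $c+s\le m$, and*
$$
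\delta\le\omega+r\lfloor s/2\rfloor,\qquad\text{where }\ \omega=\begin{cases}0&W=Z,\\ c-(d-1)r&W\ne Z.\end{cases}\tag{4}
$$

*Proof.* Let $f\in\operatorname{Hom}(G,Z)$. Fitting's lemma gives $G=\ker f^j\times\operatorname{im}f^j$ for large $j$. Since $G$ is reduced, $f^j$ is trivial. Thus $f$ inverts no nonidentity element, and $g\mapsto gf(g)$ is an automorphism.

These automorphisms form the kernel of $\operatorname{Aut}G\to\operatorname{Aut}(G/Z)$, which therefore has order $p^c$. An inner automorphism in this kernel has $p$-power order, so it is induced by a $p$-element, which must lie in $W$. Hence the kernel meets $\operatorname{Inn}G$ in a group of order $p^z$. Since $v(\operatorname{Inn}G)=s+z$, we obtain $m\ge c+s$. Therefore
$$\delta\le v(Z)+z-c.\tag{5}$$

Let $\Omega=\{y\in Z:y^{\exp A}=1\}$. Decomposing $A$ into cyclic factors shows that $c\ge v(\Omega)+(d-1)r$.

Suppose first that $\exp Z\le\exp A$. Then $Z=\Omega$. By (5), $\delta\le0$ if $z=0$, and $\delta\le v(\Omega)\le\omega$ if $z>0$.

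Now suppose that $\exp Z>\exp A$. Put $K=Z\cap G'$, and let $B\cong Z/K$ be the image of $Z$ in $A$. Characters of $B$ extend to $A$, and $Z$ contains a cyclic subgroup of order $\exp A$. So the image of the restriction map $\operatorname{Hom}(A,Z)\to\operatorname{Hom}(B,Z)$ has order at least $|B|$. Every $f_w$ lies in its kernel. Thus $c\ge z+v(B)$, and (5) gives $\delta\le v(K)$.

Put $\Gamma=[G,W]$. This subgroup is generated by the images of the $f_w$, so $\Gamma\le K\cap\Omega$ and $v(\Gamma)\le\omega$. The subgroup $W/\Gamma$ is central in $G/\Gamma$. By (1), $K/\Gamma$ has exponent at most $p^{\lfloor s/2\rfloor}$. Its rank is at most $r$, so $v(K)\le\omega+r\lfloor s/2\rfloor$. ∎

**Proposition 3.2.** *If $G$ is reduced and $A\ne1$, then $\delta\le e_p(m)$.*

*Proof.* By (3) we may assume that $r\ge1$, so $c\ge1$.

If $s=0$, then $W$ is a normal Sylow subgroup centralized by all $p'$-elements, and hence a direct factor. It has class at most two, and it is nonabelian because $G$ is reduced. Then $\delta\le0$ by (F2).

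So assume that $s\ge1$. Then $m\ge2$, and Lemma 3.1 gives
$$\delta\le c\,(1+\lfloor s/2\rfloor)\le\lfloor (m+2)^2/8\rfloor.\tag{6}$$
If $m=2$, then $c=s=1$ and $\delta\le1$. For $m\ge3$ the right side of (6) is at most $\binom m2$. This settles odd $p$.

Let $p=2$. For $m=4,6,8,9$ the right side of (6) is $4,8,12,15$, while $e_2(m)$ is $4,9,16,15$. For $m\ge10$ we have
$$(m+2)^2/8\le(m^2-2m-3)/4\le e_2(m).$$
It remains to prove that $\delta\le1,3,8$ for $m=3,5,7$ respectively.

*Case 1: $W=Z$.* By (4), $\delta\le cs/2\le m^2/8$, which suffices since $\delta$ is an integer.

*Case 2: $d\ge2$.* Here $c\ge2r$ and $\delta\le c-r+r\lfloor s/2\rfloor$. If $s\le3$, this gives $\delta\le m-2$. If $s\ge4$, then $m=7$, $c\le3$, $r=1$ and $s\le5$, so $\delta\le4$.

*Case 3: $d=1$ and $W\ne Z$.* Let $x\in G$ map to a generator of $A$. Each $f_w$ is determined by $f_w(x)$. So $w\mapsto[x,w]$ induces an isomorphism $W/Z\to\Gamma=[G,W]$, and $|W/\Gamma|=|Z|$.

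The subgroup $W$ does not map onto $A$. Otherwise we could choose $x\in W$; then $f_x$ would be trivial, so $x$ would be central and $\Gamma=1$. Thus $G/W$ has a subgroup of index two.

Suppose that $s\le2$. That subgroup then has order not divisible by $4$, so $G/W$ has a normal $2$-complement. Since elements of odd order centralize $W$, so does $G$. A Sylow $2$-subgroup of $G$ therefore has cyclic abelianization $A$, and is cyclic. This makes $W$ central, a contradiction.

Hence $s\ge3$ and $m\in\{5,7\}$. We have $\delta\le c+r\lfloor s/2\rfloor$ with $r\le c\le m-s$. This gives the required bound unless
$$(m,s,c,r)=(5,3,2,2)\quad\text{or}\quad(7,4,3,3).$$
In both cases $c=r$, so either $Z$ is elementary abelian or $|A|=2$. If $Z$ is elementary abelian, then $\delta\le r\le3$ by (3). If $|A|=2$, then $W$ maps trivially to $A$, so $W\le G'$. Applying (1) to $G/\Gamma$ gives
$$\delta\le v(Z)=v(W/\Gamma)\le\binom s2,$$
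which is $3$ or $6$ respectively. ∎

**Lemma 3.3.** *Let $G=D\times G_1$, where $D$ is a nontrivial abelian $p$-group and $G_1$ is reduced. Mark the invariants of $G_1$ with the subscript $1$. If $r_1=0$, then $\delta\le1$. Otherwise $m>m_1$ and*
$$\delta\le\delta_1+1-r_1-d_1\le\delta_1.$$

*Proof.* Write $D=\langle x\rangle\times D_0$ with $x$ of maximal order. The automorphisms that fix $D_0$ pointwise and send $x$ into $x\langle x^p\rangle D_0$ form a group of order $|D|/p$. By (F3),
$$m\ge m_1+v(D)-1+r_1+d_1.$$
Both claims follow, since $r_1=0$ implies $\delta_1\le0$ by (3). ∎

**Proof of Theorem C.** We must show that $\delta\le(m+4)^2/16$. By Lemma 3.3 we may assume that $G$ is a nontrivial reduced $p$-group. Then $d\ge2$, so $r\le c/2$. Lemma 3.1 gives
$$\delta\le c(s+4)/4\le(m+4)^2/16.$$
Rearranging yields $(m+12)^2\ge16n+128$, and the last assertion follows. ∎

## 4. Groups with no quotient of order two

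In this section $v=v_2$. We show that Green's bound can be roughly halved for these groups.

**Proposition 4.1.** *Suppose that $G$ has no quotient of order $2$. Let $Y$ be a central $2$-subgroup, and put $n=v(G/Y)$. Call $(G,Y)$ exceptional if $n=3$ and $G/Y$ has a nonabelian composition factor $S$ with $v(S)=3$. Then $v(G)\le4$ in the exceptional case, and $v(G)\le F(n)$ otherwise.*

*Proof.* We use induction on $|G:Y|$. If $G=Y$, then $G=1$. Otherwise let $V=E/Y$ be a minimal normal subgroup of $G/Y$, and put $a=v(V)$.

If $a=0$, then $E=Y\times O$ with $O$ of odd order and normal in $G$. Apply induction to $(G/O,E/O)$.

If $a=1$, then $|V|=2$. For $w\in E$, the map $g\mapsto[g,w]$ is a homomorphism $G\to Y$, and is therefore trivial. So $E$ is central, and induction applied to $(G,E)$ gives $v(G)\le F(n)$.

Now let $a\ge2$, and put
$$R=G/E,\quad t=v(R)=n-a,\quad u=\lfloor a/2\rfloor,\quad j=\lfloor t/2\rfloor,\quad D=[E,G].$$
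Since $V$ is not central in $G/Y$, we have $E=DY$. Thus $E/D$ is a central $2$-subgroup of $G/D$ with quotient $R$. By induction,
$$v(G/D)\le F(t)+\varepsilon,$$
where $\varepsilon=1$ if $(G/D,E/D)$ is exceptional and $\varepsilon=0$ otherwise. If $\varepsilon=1$, then $t=3$ and $R$ has no composition factor of order $2$. In particular $\varepsilon\le j$.

Put $\Delta=F(t+a)-F(t)$. Apart from one case, in which $(G,Y)$ is exceptional, we shall prove that
$$v(D)+\varepsilon\le\Delta.\tag{7}$$
This implies $v(G)\le F(n)$. From the definition of $F$,
$$\Delta\ge u(u+2j+2),\qquad\text{and}\qquad\Delta\ge t+3\ \text{ if }a=3.\tag{8}$$

**Suppose that $V$ is abelian.** Then $V$ is an irreducible $\mathbb F_2R$-module of dimension $a$. Let $\alpha$ be the dimension of the space of invariant alternating forms on $V$, and let $\beta=\dim H^1(R,V^*)$.

The group $E'\le Y$ is generated by the values of the invariant alternating commutator map $V\times V\to Y$. So $v(E')\le\alpha$. The sequence of $R$-modules $0\to Y/E'\to E/E'\to V\to0$ gives an exact sequence
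$$H_1(R,V)\longrightarrow Y/E'\longrightarrow E/D.$$
The kernel of the last map is $(D\cap Y)/E'$, and $H_1(R,V)$ is dual to $H^1(R,V^*)$. Therefore
$$v(D)\le a+\alpha+\beta.$$

Every nonzero invariant alternating form $b$ on $V$ is nondegenerate. So $\alpha=0$ if $a$ is odd. Also, for fixed $x\ne0$, the map $b\mapsto b(x,\cdot)$ is injective with image in the annihilator of $x$. So $\alpha\le a-1$ in all cases.

Let $T=C_R(V)$. Inflation and restriction give
$$\beta\le\dim H^1(R/T,V^*)+\dim\operatorname{Hom}_R(T,V^*).$$
The quotient of $T$ by the intersection of the kernels of all $R$-homomorphisms $T\to V^*$ is isomorphic to $(V^*)^i$ for some $i\ge0$. Hence the second summand is
$$i\dim\operatorname{End}_R(V^*)\le ia\le v(T),$$
and $i=0$ if $\varepsilon=1$. The first summand vanishes if $|R/T|$ is odd. Otherwise it is at most $a-1$ by (F5), and $v(R/T)\ge2$ because $R$ has no quotient of order $2$. It follows that
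$$\beta=0\ \text{ if }t\le1,\qquad\qquad \beta+\varepsilon\le t+a-3\ \text{ if }a\ge3.$$

We can now check (7) using (8).

- If $a=2$, then $R/T\le \mathrm{GL}_2(2)$ has order $3$. So $\beta+\varepsilon\le2i+\varepsilon\le2j$, and $v(D)+\varepsilon\le3+2j\le\Delta$.
- If $a=3$, then $v(D)+\varepsilon\le3+t\le\Delta$.
- If $a\ge4$ and $t\le1$, then $v(D)+\varepsilon\le4u-1\le u(u+2)\le\Delta$.
- If $a\ge4$ and $t\ge2$, then $v(D)+\varepsilon$ is at most $6u+2j-3$ for even $a$, and at most $4u+2j\le6u+2j-3$ for odd $a$. This suffices, because
$$u(u+2j+2)-(6u+2j-3)=(u-1)(u+2j-3)\ge0.$$

**Suppose that $V=S^i$ with $S$ nonabelian simple.** Then $E=E'Y$, so $D=E'$. By (F1), $D\cap Y$ is a quotient of $M(V)=M(S)^i$. By (F1) and (F6), we have $v(M(S))\le\lfloor v(S)/2\rfloor$ if $v(S)\le5$, and $v(M(S))\le v(S)$ always. Hence $v(D)\le a+u$ if $a\le5$, and $v(D)\le2a\le4u+2$ always.

For $a\ne3$ these bounds give $v(D)\le u(u+2)$, and (7) follows from (8) and $\varepsilon\le j$.

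For $a=3$ we have $v(D)\le4$. If $t\ge1$, then $4+\varepsilon\le t+3\le\Delta$. If $t=0$, then $(G,Y)$ is exceptional and $v(G)=v(D)\le4$. ∎

## 5. Proof of Theorem A

### The upper bound

We use the notation of Section 3 and prove that $\delta\le e_p(m)$.

First let $G$ be reduced. If $A\ne1$, Proposition 3.2 applies. If $A=1$, then $Z\le G'$. Put $n=v(G/Z)$, so that $n\le m$. For odd $p$, (1) gives $v(G)\le n+\binom n2\le f_p(m)$. For $p=2$, Proposition 4.1 gives $v(G)\le f_2(n)\le f_2(m)$.

Otherwise write $G=D\times G_1$ as in Lemma 3.3. We may assume that $r_1\ge1$. Then $m_1<m$ and $\delta\le\delta_1\le e_p(m_1)$. We have $e_p(m_1)\le e_p(m)$ unless $p=2$ and $(m_1,m)=(2k,2k+1)$ with $k\ge2$.

In that case we need $\delta\le k^2-1$. If $r_1+d_1\ge2$, this follows from Lemma 3.3. Otherwise $Z_1$ is cyclic and contained in $G_1'$. Then (3) and (1) give
$$\delta\le\delta_1\le v(Z_1)\le k\le k^2-1.$$

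### The lower bound

The cyclic group of order $p^{m+1}$ has $v(\operatorname{Aut}G)=m$. For the quadratic terms, we remove unwanted automorphisms by adjoining a normal $p'$-subgroup.

**Lemma 5.1.** *Let $H$ be a nontrivial soluble group with no quotient of order $p$, and let $Y$ be a central $p$-subgroup. There is a soluble group $G$ with $v(G)=v(H)$ and $v(\operatorname{Aut}G)\le v(H/Y)$.*

*Proof.* Put $L=H/Y$, and choose a prime $q$ not dividing $p|H|$. Apply (F4) to the regular representation of $L$ over $\mathbb F_q$, obtaining a $q$-group $X$. The kernel of $\operatorname{Aut}X\to L$ is a $q$-group. By the Schur–Zassenhaus theorem, $L$ therefore acts on $X$, faithfully on $X/\Phi(X)$. Let $G=X\rtimes H$, with $H$ acting through $L$.

The normal Sylow subgroup $X$ is characteristic in $G$, and $C_G(X)=Z(X)\times Y$. So $Y$ is characteristic too. Since $\operatorname{Hom}(G,Y)$ is trivial, $\operatorname{Aut}G$ embeds in $\operatorname{Aut}(G/Y)=\operatorname{Aut}(X\rtimes L)$.

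Suppose that an automorphism $\sigma$ of $X\rtimes L$ fixes $X$ pointwise. For every $g$, the element $g^{-1}\sigma(g)$ centralizes $X$, so it lies in $Z(X)$. Hence $\sigma^i(g)=g(g^{-1}\sigma(g))^i$, and $\sigma$ has $q$-power order. It follows that $v(\operatorname{Aut}G)\le v(\operatorname{Aut}X)=v(L)$. ∎

For a biadditive map $b:V\times V\to Y$ of abelian groups, let $P_b$ be the set $V\times Y$ with the group law
$$(x,y)(x',y')=(x+x',\ y+y'+b(x,x')).$$
Its commutators are the elements $b(x,x')-b(x',x)$ of the central subgroup $Y$.

*Odd $p$.* Take $V=\mathbb F_p^m$, $Y=\Lambda^2V$ and $b(x,x')=\frac12x\wedge x'$. Let $H=P_b\rtimes C_2$, where the involution acts by $(x,y)\mapsto(-x,y)$. Then $Y$ is central in $H$ and $H'=P_b$, so $H$ has no quotient of order $p$. Also $v(H)=m(m+1)/2$ and $v(H/Y)=m$. Now apply Lemma 5.1.

*The prime $2$.* Put $k=\lfloor m/2\rfloor$, $V=\mathbb F_4^k$ and $Y=\mathbb F_4^{\binom k2}\oplus\mathbb F_2^k$. Let $\theta$ generate $\mathbb F_4^\times$, and let $\operatorname{Tr}$ be the trace to $\mathbb F_2$. Define $b$ by its coordinates
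$$b_{ij}(x,x')=x_i(x'_j)^2\quad(i<j),\qquad b_{ii}(x,x')=\operatorname{Tr}\big(\theta x_i(x'_i)^2\big).$$
Let $e_1,\dots,e_k$ be the standard basis of $V$. For $i<j$, the commutator of $\lambda e_i$ and $e_j$ has $ij$-coordinate $\lambda$. The commutator of $e_i$ and $\theta e_i$ has $ii$-coordinate $1$. All other coordinates of these commutators vanish, so $P_b'=Y$.

Since $b(\theta x,\theta x')=b(x,x')$, we can form $H=P_b\rtimes C_3$ using the action $(x,y)\mapsto(\theta x,y)$. Then $Y$ is central in $H$ and $H'=P_b$. Also $v(H)=k^2+2k=F(m)$ and $v(H/Y)=2k\le m$. Lemma 5.1 completes the proof of (2), and hence of Theorem A. ∎

## 6. Proof of Theorem B(1)

Put $N=|\operatorname{Aut}G|$ and $x=\log_3(N/2)$. We must show that $\log_3|G|\le x(x+1)/2+O(1)$, with an absolute implied constant.

**Step 1: every prime divisor of $|G|$ divides $N$.** Write $N=3^mR$ with $3\nmid R$. If $R=1$, then $G$ is a $3$-group and $x=m-\log_32$, so Theorem C gives the claim.

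Let $R\ge2$. For a prime $p\mid R$, put $m_p=v_p(\operatorname{Aut}G)\ge1$ and $y_p=m_p\log_3p$. Theorem A gives $v_p(G)\le m_p^2/2+2m_p$ for $p\ge5$, and $v_2(G)\le m_2^2/4+2m_2$. We have
$$\frac1{2\log_35}<\frac25,\qquad\frac1{4\log_32}<\frac25,$$
because $3^5<5^4$ and $3^5<2^8$. Hence $v_p(G)\log_3p\le\frac25y_p^2+2y_p$. With $y=\sum_p y_p=\log_3R$, we obtain
$$\log_3|G|\le\tfrac12m(m+1)+1+\tfrac25y^2+2y.$$

On the other hand, $x=m+(y-\log_32)$ with both summands nonnegative. So
$$\tfrac12x(x+1)\ge\tfrac12m(m+1)+\tfrac12(y-\log_32)^2.$$
Since $\frac25<\frac12$, the claim follows.

**Step 2: the general case.** Let $t$ be the product of the primes $p$ for which $G$ has a central Sylow subgroup of order $p$. Then $G=C_t\times G_1$ with factors of coprime orders, and $N=\varphi(t)N_1$, where $N_1=|\operatorname{Aut}G_1|$.

If a prime $p$ divided $|G_1|$ but not $N_1$, a Sylow $p$-subgroup of $G_1$ would be central, and of order $p$ by Theorem A. This contradicts the choice of $t$. So Step 1 applies to $G_1$.

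Put $x_1=\log_3(N_1/2)\ge-1$ and $u=\log_3\varphi(t)\ge0$. Then $x=x_1+u$, and
$$\tfrac12x(x+1)-\tfrac12x_1(x_1+1)\ge\tfrac12u(u-1)\ge2u-\tfrac{25}8.$$
Since $t\le2\varphi(t)^2$, we have $\log_3t\le2u+1$. The bound for $G$ now follows from the bound for $G_1$. ∎

## 7. Proof of Theorem B(2)

Lemma 5.1 gives no control of the $p'$-part of $|\operatorname{Aut}G|$. Here we obtain rigidity from six commutator relations instead.

Let $p$ be odd, and write $k=2n$ with $n\ge10$ even. Let $V=X\oplus Y$ be a vector space over $\mathbb F_p$, where $X$ has basis $x_1,\dots,x_n$ and $Y$ has basis $y_1,\dots,y_n$. The alternate edges of the path $x_1,y_1,x_2,y_2,\dots,x_n,y_n$ give the bivectors
$$a=\sum_{i=1}^n x_i\wedge y_i,\qquad b=\sum_{i=1}^{n-1}x_{i+1}\wedge y_i.$$
Put $e=x_1\wedge x_3+x_1\wedge x_4$, and
$$
\begin{aligned}
c_1&=x_1\wedge x_2,& c_2&=x_3\wedge x_4+x_5\wedge x_6+\dots+x_{n-1}\wedge x_n,\\
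c_3&=y_1\wedge y_2+y_3\wedge y_4,& c_4&=y_5\wedge y_6+y_7\wedge y_8+\dots+y_{n-1}\wedge y_n.
\end{aligned}
$$
Let $U_0=\langle c_1,c_2,c_3,c_4\rangle$ and $U=\langle a+e,\,b\rangle\oplus U_0\le\Lambda^2V$. Then $\dim U=6$.

**Lemma 7.1.** *The stabilizer of $U$ in $\mathrm{GL}(V)$ consists of the scalars.*

*Proof.* The rank and the support of a bivector are the rank and the column space of its alternating matrix. Identify $\sum M_{ij}x_i\wedge y_j$ with the $n\times n$ matrix $M$, and regard such matrices as operators on $X$. Then $a=I$ and $b=J$, where $Jx_i=x_{i+1}$ for $i<n$ and $Jx_n=0$.

Let $g$ stabilize $U$. An element of $U\setminus U_0$ has a nonzero block in $\langle I,J\rangle$, so its rank is at least $n-1$. The $c_i$ have the distinct ranks $2,n-2,4,n-4$. Hence $gU_0=U_0$.

The supports of the $c_i$ are independent. They are therefore exactly the minimal nonzero supports of elements of $U_0$. Their dimensions are distinct, so $g$ preserves each of them. In particular, $g$ preserves $X$ and $Y$.

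Let $S$ and $T$ be the matrices of $g$ on $X$ and $Y$. Then $S$ preserves $\langle x_1,x_2\rangle$. Since $g$ preserves $\langle y_5,\dots,y_n\rangle$, the transpose $T^{\mathsf t}$ preserves $\langle x_1,\dots,x_4\rangle$.

On $X\wedge Y$, the map $g$ acts by $M\mapsto SMT^{\mathsf t}$. It preserves the projection $\langle I,J\rangle$ of $U$ to this summand. Comparing ranks gives
$$ST^{\mathsf t}=H:=\alpha I+\beta J,\qquad SJT^{\mathsf t}=\gamma J,\qquad\alpha\gamma\ne0.$$
Thus $SJ=\gamma JH^{-1}S$.

Put $w=H^{-1}Sx_1$. Then $\gamma Jw=Sx_2$ lies in $\langle x_1,x_2\rangle$, so $w=\lambda x_1+\mu x_n$ for some $\lambda,\mu$. Since $Hw=Sx_1$ also lies in $\langle x_1,x_2\rangle$, we get $\mu=0$. So $\lambda\ne0$ and $Sx_2=\gamma\lambda x_2$.

The operator $H^{-1}S=(T^{\mathsf t})^{-1}$ preserves $\langle x_1,\dots,x_4\rangle$, so this space contains $H^{-1}x_2$. The coefficient of $x_5$ in $H^{-1}x_2$ is $-\beta^3\alpha^{-4}$. Hence $\beta=0$.

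It follows that $Sx_i=\sigma\rho^{i-1}x_i$, where $\sigma=\lambda\alpha$ and $\rho=\gamma/\alpha$. The element
$$g(a+e)-\alpha(a+e)=(\sigma^2\rho^2-\alpha)\,x_1\wedge x_3+(\sigma^2\rho^3-\alpha)\,x_1\wedge x_4$$
lies in $U$ and has no component in $X\wedge Y$. So it lies in $U_0$, and both coefficients vanish. Therefore $\rho=1$ and $\alpha=\sigma^2$, which gives $S=T=\sigma I$. ∎

Let $P$ be the group on $V\times(\Lambda^2V/U)$ defined, as in Section 5, by the biadditive map $(x,x')\mapsto\frac12x\wedge x'+U$. Let $G=P\rtimes\langle\tau\rangle$, where $\tau(x,y)=(-x,y)$. Then
$$|G|=2p^{k(k+1)/2-6}.$$
The subgroups $P$ and $P'=\Lambda^2V/U$ are characteristic in $G$, and $P'$ is central.

Consider the action of $\operatorname{Aut}G$ on $P/P'=V$. It preserves the kernel $U$ of the commutator map $\Lambda^2V\to P'$. By Lemma 7.1 its image consists of scalars. Every nonzero scalar $\sigma$ occurs, through the automorphism $(x,y)\mapsto(\sigma x,\sigma^2y)$, $\tau\mapsto\tau$.

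Since $|G/G'|=2$, the group $\operatorname{Hom}(G,P')$ is trivial. So an automorphism of $G$ is determined by its action on $G/P'=V\rtimes\langle\tau\rangle$. If it acts trivially on $V$, it is determined by the image of $\tau$ in the coset $V\tau$. All $p^k$ such images are obtained by conjugating with elements of $P$. Hence
$$|\operatorname{Aut}G|=(p-1)p^k,$$
which proves part (2).

Finally, let $N$ be large. Take $p=3$, and let $k$ be the largest multiple of $4$ with $2\cdot3^k\le N$. The resulting group has at most $N$ automorphisms and order $N^{\frac12\log_3N+O(1)}$. Part (1) gives the matching upper bound. ∎
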